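# Open String Scattering in 1+1 Dimensions at Finite Cosmological Constants

Claude

*Autonomous unpublished manuscript*

We compute the tree level S-matrix of open string tachyons in two dimensional string theory at non-zero bulk and boundary cosmological constants, for any number of particles and generic momenta. In one kinematic region the $N$ point function is a chain of $N-2$ integrals of double sine functions. In every other region it is a finite sum of planar trees, built from these chains and the inverse two point function. The derivation uses conformal welding and the standard sewing properties of boundary Liouville theory.

&nbsp;

Two dimensional string theory is one of the few settings in which a string S-matrix can be written down in full. For closed strings on the sphere this was done long ago [1]; see [2] for a recent treatment. Less is known about open strings. Bershadsky and Kutasov [3] evaluated the resonant, or "bulk", amplitudes on the disk and found products of inverse sines, which they interpreted as propagators of free quarks. Closed string insertions were added in [4]; see also [5]. Resonant amplitudes are only residues of the full amplitudes, and the problem of finding the latter was left open in [3].

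The two and three point functions have since been found [6,7] and proved [8]. With four or more particles one must also integrate over moduli. For this case there are a diagram technique for the loop gas [9], functional equations [10,11], and a matrix model recursion for minimal strings [12]. The four point function at $c=1$ has been evaluated numerically in the long string limit [13]. We know of no explicit formula for $N\ge4$ at generic momenta.

In this letter we give such a formula for all $N$ and all chiralities, with an independent boundary cosmological constant on each segment. We first state the result and test it, and then derive it.

The world sheet is the upper half plane. We insert $N=n+1$ tachyons at $x_1<\dots<x_n$ and $x_N=\infty$. They cut the boundary into segments $0,\dots,n$, where segment $j$ follows $x_j$ and segment $0$ precedes $x_1$. The Liouville action, with background charge $Q=b+1/b$, is

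$$
S=\int d^2x\left[\frac{1}{4\pi}(\partial\phi)^2+\mu e^{2b\phi}\right]+\sum_{j=0}^n\mu_j\int_{{\rm segment}\ j}dx\,e^{b\phi}.\tag{1}
$$

The matter is a free boson $\chi$ with Neumann boundary conditions and $c=1-6(1/b-b)^2$. We choose units and real parameters $s_j$ so that

$$
\pi\mu\frac{\Gamma(b^2)}{\Gamma(1-b^2)}=1,\qquad \mu_j=\Gamma(1-b^2)\,z_j,\qquad z_j=z(s_j),\qquad z(s)=\frac{\cosh2\pi bs}{\pi}.\tag{2}
$$

The $c=1$ string is the limit $b\to1$ at fixed $s_j$.

Write $B_\beta=e^{\beta\phi}$. The first $n$ tachyons are $e^{-ia_j\chi}B_{\beta_j}$, and the matter momentum of the last is fixed by conservation. For an interval $I\subset\{1,\dots,n\}$ put

$$
a_I=\sum_{j\in I}a_j,\qquad P_I=a_I+\tfrac12\left(\tfrac1b-b\right),\qquad P=P_{\{1,\dots,n\}}.
$$

The mass shell condition is solved by $\beta_j=Q/2-P_j=b-a_j$ and $\beta_N=Q/2-P$. Including leg factors, the ordered amplitude is

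$$
A_n=\Gamma(2P/b)\prod_{j=1}^n\Gamma(2bP_j)\int\limits_{0=x_1<\dots<x_n=1}\!\!dx_2\cdots dx_{n-1}\prod_{i<j\le n}(x_j-x_i)^{2a_ia_j}\,\Big\langle\prod_{j=1}^NB_{\beta_j}(x_j)\Big\rangle.\tag{3}
$$

The Liouville correlator is normalized so that its residue at $\sum\beta_j=Q$ is the free field correlator. It obeys the reflection relation $B_{Q/2-P}=d(P)B_{Q/2+P}$. If $P_j<0$ or $P<0$, the physical operator on that leg has the opposite chirality and is obtained by dividing by $d$. Thus (3) contains all chiralities.

The answer is expressed through the double sine function, which satisfies

$$
S_b(x+b^{\pm1})=2\sin(\pi b^{\pm1}x)S_b(x),\qquad S_b(x)S_b(Q-x)=1,\qquad S_b(x)\simeq\frac1{2\pi x}\quad(x\to0).
$$

A product over signs is implied in its argument. For large real $t$ one has $S_b(x\pm it)\simeq e^{2\pi|t|(x-Q/2)}$. Define

$$
K_a(t,t')=\frac{S_b(a\pm it\pm it')}{S_b(2a)},\qquad d\nu(t)=4\sinh(2\pi bt)\sinh(2\pi t/b)\,dt,\qquad G_j(t)=\frac1{z_j+z(t)}.\tag{4}
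$$

We regard $K_a$ as an integral operator on $t>0$ with measure $d\nu$. This kernel and measure are familiar from [14], where they deform the building blocks of Schwarzian correlators. We need two identities:

$$
K_aK_{a'}=K_{a+a'}\quad\left(a,a'>0,\ a+a'<Q/2\right),\qquad K_{1/2b}(s_j,t)=\frac b{2\pi}G_j(t).\tag{5}
$$

The first is the hyperbolic Askey–Wilson integral [15], and the second follows from the shift relation. In this notation the reflection amplitude of [6] is given by

$$
V_1(a|s,s')\equiv2\pi K_{a+1/b}(s,s')=2P\,\Gamma(2bP)\,\Gamma(2P/b)\,d(P),\qquad P=a+\tfrac12\left(\tfrac1b-b\right).\tag{6}
$$

Besides the published results quoted below, we assume the usual sewing properties of boundary Liouville theory. Correlators are analytic in $b$ and $\beta_j$. With $\Delta_j=\beta_j(Q-\beta_j)$, they obey

$$
\prod_{j\in I}B_{\beta_j}(x+qy_j)=\int_{-\infty}^\infty\frac{dp}{4\pi}\,q^{\frac{Q^2}4+p^2-\sum_I\Delta_j}\Big\langle\prod_{j\in I}B_{\beta_j}(y_j)\,B_{\frac Q2-ip}(\infty)\Big\rangle\left[B_{\frac Q2+ip}(x)+O(q)\right].\tag{7}
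$$

This expansion may be used simultaneously in compatible channels, and it converges locally uniformly in the parameters. These properties are the bootstrap definition of the theory used in [6,7,13]; see [16] for their mathematical status.

It is enough to work in the domain

$$
\mathcal U:\qquad 0.9<b\le1,\qquad\sum_j|a_j|<0.1.\tag{8}
$$

Here every $\beta_j$ is close enough to $Q/2$ that no discrete terms are added to (7). When the points of $I$ collide at scale $q$, the matter factor and the measure combine with (7) to give $q^{p^2+P_I^2}dq/q$. Hence (3) converges, and is analytic away from the *walls* $P_I=0$, $2\le|I|\le n-1$. The walls divide momentum space into *chambers*. Every chamber meets $\mathcal U$ when $b$ is equal or close to $1$. Amplitudes outside $\mathcal U$ are defined as usual by continuation within a chamber.

The basic object is the chain

$$
\begin{aligned}
V_n(a_1,\dots,a_n|s_0,\dots,s_n)=2\pi\int\prod_{j=1}^{n-1}d\nu(t_j)\,G_j(t_j)\;&K_{a_1+1/2b}(s_0,t_1)\,K_{a_2}(t_1,t_2)\cdots\\
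&\cdots K_{a_{n-1}}(t_{n-2},t_{n-1})\,K_{a_n+1/2b}(t_{n-1},s_n),
\end{aligned}\tag{9}
$$

defined for $n\ge2$ and $a_j>0$.

We also need (9) for other signs of the $a_j$. Let $f$ be even and holomorphic for $|{\rm Im}\,t|\le\eta\le\frac14$. Extend the integral in $K_af$ to the real line and move it past the poles at $t'=\pm t+ia$. This gives

$$
(K_af)(t)=\frac12\int_{\mathbb R+i\eta}d\nu(t')K_a(t,t')f(t')+\frac12\sum_{\epsilon=\pm1}\frac{S_b(2i\epsilon t)}{S_b(2i\epsilon t-2a)}f(t+i\epsilon a).\tag{10}
$$

The poles of the last two terms at $t=0$ cancel, so (10) is holomorphic for $|{\rm Im}\,t|+|{\rm Re}\,a|<\eta$. In particular $K_0=1$. If $f=O(e^{-2\pi\lambda|t|})$ with $2\,{\rm Re}\,a<\lambda<Q$, the asymptotics of $S_b$ give the same bound for $K_af$ with $\lambda$ replaced by $\lambda-2\,{\rm Re}\,a$.

Apply (10) repeatedly, starting from the right end of (9), where $\lambda=b-2\,{\rm Re}\,a_n$. Bound every $G_j$ except $G_1$ by a constant. The final integrand then decays with exponent $3b-Q-2\,{\rm Re}\sum a_j>0$. So $V_n$ is an explicit holomorphic function for $\sum|{\rm Re}\,a_j|<0.1$. By (6), $1/V_1$ is holomorphic there too.

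We can now state the result. Let $\mathcal F$ be a family, possibly empty, of intervals with $2\le|I|\le n-1$, any two of which are nested or disjoint. Such families are the planar trees with $N$ legs. If $I\in\mathcal F$ or $I=\{1,\dots,n\}$, split $I$ into its maximal proper subintervals in $\mathcal F$ and the remaining single points. Call these pieces $J_1,\dots,J_r$. Let $V[I]=V_r(a_{J_1},\dots,a_{J_r})$, evaluated with the parameters $s$ of the $r+1$ segments bordering the pieces. For $I=\{i,\dots,k\}$ let $D_I=V_1(a_I|s_{i-1},s_k)$. Then

$$
\boxed{\;A_n=\sum_{\mathcal F}V[\{1,\dots,n\}]\prod_{I\in\mathcal F}\left(-\,\theta(-P_I)\,\frac{V[I]}{D_I}\right)\;}\tag{11}
$$

where $\theta$ is the step function. Before deriving (11) we note some of its consequences.

1) If all $P_I>0$, only the empty family contributes and $A_n=V_n$. At $c=1$ this covers the processes $n\to1$. The general four point function is

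$$
\begin{aligned}
A_3=V_3(a_1,a_2,a_3|s_0,s_1,s_2,s_3)&-\theta(-P_{12})\frac{V_2(a_1,a_2|s_0,s_1,s_2)\,V_2(a_{12},a_3|s_0,s_2,s_3)}{V_1(a_{12}|s_0,s_2)}\\
&-\theta(-P_{23})\frac{V_2(a_2,a_3|s_1,s_2,s_3)\,V_2(a_1,a_{23}|s_0,s_1,s_3)}{V_1(a_{23}|s_1,s_3)}.
\end{aligned}\tag{12}
$$

At $b=1$, real time scattering is reached by rotating all $a_j$ by a common phase towards the imaginary axis, with the step functions held fixed. Since (10) restricts only ${\rm Re}\,a_j$, it applies at all energies.

2) The quark propagators of [3] appear at large $t$. Put $m_j=1-2bP_j$, take $0<m_j<b^2$, and let $\sum m_j$ decrease to $1$. Define $e_u(t)=S_b(u/b)e^{-2\pi ut/b}$. At large $t$, (4) and (5) give

$$
K_{a_j+1/2b}(t,s)\simeq e_{m_j},\qquad K_ae_u\simeq e_{u-2ba},\qquad G_je_u\simeq\frac{\pi}{\sin\pi u}\,e_{u+b^2}.
$$

The last integral in (9) therefore develops a pole,

$$
V_n\simeq\frac1{\sum_{j=1}^N\beta_j-Q}\prod_{l=1}^{n-1}\frac{\pi}{\sin\pi(m_1+\dots+m_l)}.\tag{13}
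$$

The residue is the amplitude $A^{(n,1)}_{\rm open}$ of [3] with its leg factors removed and its powers of $\pi$ restored. Thus $G_j$ is the quark propagator at finite $\mu$ and $\mu_j$.

3) The shift relation for $S_b$ gives, with $w=a_1+1/2b$,

$$
\sin(2\pi bP_1)\,K_w(s\pm\tfrac{ib}2,t)=\left[\cosh2\pi bt-\cos2\pi b(P_1\mp is)\right]K_{w-b/2}(s,t).
$$

Insert this in (9), and use $\cosh(2\pi bt)\,G_1=\pi-\cosh(2\pi bs_1)\,G_1$ and (5). For $n\ge3$ we obtain

$$
\begin{aligned}
\sin(2\pi bP_1)\,V_n(a_1,\dots|s_0\pm\tfrac{ib}2,\dots)={}&-\left[\cosh2\pi bs_1+\cos2\pi b(P_1\mp is_0)\right]V_n(a_1-\tfrac b2,\dots|s_0,\dots)\\
&+\pi V_{n-1}(a_1+a_2-\tfrac b2,\dots|s_0,s_2,\dots).
\end{aligned}\tag{14}
$$

The coefficients are the ground ring structure constants (4.6) and (4.14) of [11], where $s$ is twice ours and each leg carries a factor $1/\pi$. We do not use the ground ring below, so this independently checks the relative normalization of $V_n$ and $V_{n-1}$.

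4) Formula (11) singles out particle $N$, so cyclic symmetry is a strong test. We check it at $b=1$ to first order in the momenta, for all $N$. Since $\log S_1(1+x)$ is odd in $x$,

$$
V_1(a|s_i,s_k)=-\frac{\pi}{\sin2\pi a}\exp\left(-2aY_{ik}+O(a^3)\right),
$$

which defines $Y_{ik}$. For three or more consecutive segments put $Y_{i\dots k}=\frac1{2\pi}\int d\nu\,G_i\cdots G_k$.

Suppose only $a_j$ is non-zero. Partial fractions and (5) then express $V_n$ as a divided difference of $V_1(a_j)$ with respect to the variables $-z$. The nodes are $0,\dots,j-1$ in the first argument and $j,\dots,n$ in the second. The linear term of $V_1$ is $-aY_{ik}^2$ plus a constant times $a$, so the Leibniz rule for divided differences gives

$$
V_n=Y_{0\dots n}-\sum_{0\le i<k\le n}(a_{i+1}+\dots+a_k)\,Y_{i\dots k}\,Y_{k\dots n0\dots i}+O(a^2).
$$

Each exchange term in (11) adds $2a_I\theta(-a_I)$ times the corresponding product of $Y$'s. Passing to the physical operator on an external leg, with leg factor $\Gamma(2|P_j|)$ or $\Gamma(2|P|)$, has the same effect for that leg. Hence

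$$
A_n^{\rm phys}=Y_{0\dots n}-\sum_{0\le i<k\le n}|a_{i+1}+\dots+a_k|\;Y_{i\dots k}\,Y_{k\dots n0\dots i}+O(a^2),\tag{15}
$$

which is cyclically symmetric. The absolute values are the open string counterpart of the propagators of [1].

We turn to the derivation, which has three steps.

**The first step** shows that $A_n$ is proportional to $V_n$ in the part of $\mathcal U$ with $b<1$ and all $a_j>0$. There (3) is the integral of a positive measure on random surfaces, and these surfaces can be cut into known pieces. We use the following results, whose Liouville coupling is $\gamma=2b$. In each of them $e^{-\mu\,{\rm Area}}$ is included in the measure, and lengths are normalized so that segment $j$ has weight $e^{-z_j\ell}$.

(a) Let $W_j=4ba_j$. Take, in order, a two-pointed quantum disk of weight $W_1$, quantum triangles of weights $(W_j,2,W_j)$ for $j=2,\dots,n$, and a two-pointed disk of weight $2$. Weld neighbours along arcs of equal length, so that all the pieces share the vertex $x_N$, and integrate over those lengths. By Theorem 1.3 of Sun and Yu [17], the resulting measure is a constant times

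$$
dx_2\cdots dx_{n-1}\prod_{i<j}(x_j-x_i)^{W_iW_j/8b^2}
$$

times the Liouville measure with insertions $b-W_j/4b$ at $x_j$ and $b-\sum W_j/4b$ at infinity. This is the measure in (3). Their condition that the welded surface be simply connected holds because each sum of weights in it contains a term $2>2b^2$.

(b) Up to a constant, a triangle of weights $(W,2,W)$ is a disk of weight $W$ with an extra point chosen uniformly in length on one side [18].

(c) For $0<a<b/2$, the disk of weight $4ba$ is a Poisson chain of disks of weight $4b^2-4ba$. Its Laplace transform is therefore proportional to the inverse of their reflection amplitude, which is given by Theorem 1.3 of [8]. The density $\rho_a$ of its two boundary lengths thus satisfies

$$
\int d\ell\,d\ell'\,e^{-z(s)\ell-z(s')\ell'}\rho_a(\ell,\ell')\propto K_{a+1/2b}(s,s').\tag{16}
$$

(d) The length density of the disk of weight $2$ is proportional to $\int d\nu(t)\,e^{-z(t)(\ell+\ell')}$. This is the usual Bessel function of order $1/b^2$ divided by the total length [6,19].

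By (5), the right side of (16) is proportional to $\int d\nu(t)\,K_a(t,s')/(z(s)+z(t))$. Uniqueness of the Laplace transform then gives

$$
\int d\ell'\,\rho_a(\ell,\ell')\,e^{-z(t')\ell'}\propto\int d\nu(t)\,e^{-z(t)\ell}K_a(t,t').\tag{17}
$$

Now weld from the right. Write the weight of the part already assembled, as a function of the length $\ell$ of its free seam, as $F(\ell)=\int d\nu(t)f(t)e^{-z(t)\ell}$. By (d), the last disk gives $f\propto G_n$. By (b), attaching the triangle that contains segment $j$ replaces $F$ by

$$
\int d\ell_j\,e^{-z_j\ell_j}\int d\ell'\,\rho_{a_{j+1}}(\ell+\ell_j,\ell')\,F(\ell').
$$

By (17), this replaces $f$ by a multiple of $G_jK_{a_{j+1}}f$. Attaching the first disk, we find

$$
A_n\propto\int d\nu\;G_0K_{a_1}G_1K_{a_2}\cdots K_{a_n}G_n.
$$

All integrands are positive, so the order of integration is immaterial. The two end integrals are done by (5), and we obtain

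$$
A_n=c_n(a_1,\dots,a_n)\,V_n,\tag{18}
$$

with $c_n$ independent of the $s_j$.

**The second step** shows that $c_n=1$, which the welding theorem does not tell us. Let $n\ge3$ and send $z_1\to\infty$. Then $z_1G_1$ increases to $1$, and by (5)

$$
z_1V_n\to V_{n-1}(a_1+a_2,a_3,\dots|s_0,s_2,\dots).\tag{19}
$$

We compute the same limit in (3), using a localization argument like that of [20]. Put $x_2=x=e^{-\tau}$, and let $L=\int_0^xe^{b\phi}$. Write

$$
\mu_1e^{-\mu_1L}=L^{-1}g(\mu_1L),\qquad g(y)=ye^{-y}.
$$

Since $g\le1$ and $g(\mu_1L)\to0$, only the region $x\to0$ survives.

Let $h$ be the average of $\phi$ over the semicircle of radius $x$. Inside the semicircle, $\phi-h$ is independent of the averages at radii $\ge x$. After rescaling to $[0,1]$, it has boundary covariance $-2\log|y-y'|$. Shifting it by the two insertions gives

$$
L=x^{1+b^2}e^{bh}\mathcal L,\qquad\mathcal L=\int_0^1dy\;y^{-2b\beta_1}(1-y)^{-2b\beta_2}:\!e^{b\phi(y)}\!:.
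$$

With $\beta=\beta_1+\beta_2-b=Q/2-P_{12}$, the powers of $x$ combine as follows:

$$
dx\,x^{2a_1a_2}B_{\beta_1}(0)B_{\beta_2}(x)\,L^{-1}=d\tau\,\big[x^{\beta^2}e^{\beta h}\big]\,\mathcal L^{-1}.\tag{20}
$$

Here we used $2a_1a_2+\beta_1^2+\beta_2^2-b^2=\beta^2$.

The bracket in (20) is the regularized operator $B_\beta(0)$. In its presence $h$ is a Brownian motion in $\tau$ with drift $2\beta$. So $\log(L/\mathcal L)$ has drift $-v$, where $v=2bP_{12}>0$. Because $\beta<Q/2$, the rest of the interaction inside a half disk around the origin vanishes with its radius.

A Brownian motion with drift $-v$ spends mean time $1/v$ per unit height below its starting point, and no more than that elsewhere. Since $\int g(y)\,dy/y=1$, the $\tau$ integral tends to $B_\beta(0)\langle\mathcal L^{-1}\rangle/v$. The moment formula of Remy and Zhu [21], at exponent $-1$, reads

$$
\langle\mathcal L^{-1}\rangle=\frac{\Gamma(1-b^2)\,\Gamma(1+2bP_{12})}{\Gamma(2bP_1)\,\Gamma(2bP_2)}.\tag{21}
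$$

The limit can be taken under the remaining moduli integrals. The occupation estimate bounds the $\tau$ integral uniformly in $\mu_1$. In every other channel we use $g\le1$. The factor $L^{-1}$ lowers the Liouville charge of a cluster containing segment $1$ by $b$. This leaves the charge above $Q/2$, so the suppression $q^{P_I^2}$ from (7) persists, uniformly in $\mu_1$.

Dividing (21) by $v$, and using (2) and the leg factors in (3), we find

$$
z_1A_n\to A_{n-1}(a_1+a_2,a_3,\dots|s_0,s_2,\dots).
$$

Comparison with (19) gives $c_n(a_1,a_2,\dots)=c_{n-1}(a_1+a_2,\dots)$. For $n=3$ we may equally send $z_2\to\infty$, so

$$
c_2(a_1+a_2,a_3)=c_2(a_1,a_2+a_3).
$$

Thus $c_2$ depends only on the sum of its arguments, and can be evaluated at $a_1=0$.

At $a_1=0$ the first operator is $B_b$, which marks a point on the boundary. With the normalizations of [8,18],

$$
A_2(0,a|s_0,s_1,s_2)=\frac{V_1(a|s_0,s_2)-V_1(a|s_1,s_2)}{z_1-z_0}.\tag{22}
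$$

The chain $V_2(0,a)$ has the same value. To see this, use $G_0G_1=(G_0-G_1)/(z_1-z_0)$ and apply (5) to each term. This is allowed for $-1/2b<a<(b-1/b)/2$, and the identity then continues in $a$. Therefore $c_n=1$ for all $n$.

**The third step** carries the result across the walls. In closed string theory, non-analyticity in the momenta is known to come from the integral over the intermediate Liouville momentum [1,22]. We use the same mechanism here.

Take a point of $\mathcal U$ on the wall $P_I=0$, with $I=\{i,\dots,k\}$, that lies on no other wall. For $j\in I$ put $x_j=x_i+qy_j$, with $y_i=0$ and $y_k=1$. Let $q_0$ be half the distance from $x_i$ to the nearest insertion outside $I$. The region $q>q_0$ contains no degeneration in channel $I$, so its contribution is analytic across the wall.

For $q<q_0$ we insert (7) and integrate over $q$. Descendants give denominators $p^2+P_I^2+l$ with $l\ge1$, and these terms are analytic as well. The primaries give

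$$
\int_{-\infty}^\infty\frac{dp}{4\pi}\,\frac{\Phi(p)}{p^2+P_I^2}.\tag{23}
$$

Here $\Phi$ is a product of two moduli integrals. The inner one is over the $y_j$ and contains $B_{Q/2-ip}$. The outer one contains $q_0^{p^2+P_I^2}B_{Q/2+ip}$.

Both integrals converge, because no other $P_J$ vanishes. Hence $\Phi$ is analytic in the momenta and in $p$ near $p=0$. It is even in $p$, by reflection and $d(P)d(-P)=1$. It follows that $\Phi(p)-\Phi(iP_I)$ is divisible by $p^2+P_I^2$, and the non-analytic part of (23) is $\Phi(iP_I)/4|P_I|$.

At $p=iP_I$ the new legs are on shell and $q_0$ drops out. Let $A_{\rm in}$ be the amplitude of the particles in $I$, and $A_{\rm out}$ the amplitude in which $I$ is replaced by one particle of momentum $a_I$. Reflecting the inner leg and using (6), we have $\Phi(iP_I)=2P_IA_{\rm in}A_{\rm out}/D_I$. Thus, near the wall,

$$
A_n=({\rm analytic})+\frac12\,{\rm sgn}(P_I)\,\frac{A_{\rm in}A_{\rm out}}{D_I}.\tag{24}
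$$

We finish by induction on $n$, at fixed $b<1$. For $n=2$ there are no walls, and (11) follows from the first two steps by analyticity.

For larger $n$, the only terms of (11) that change across $P_I=0$ are those with $I\in\mathcal F$. Such a family consists of $I$, an arbitrary family inside $I$, and an arbitrary family for the process in which $I$ is contracted to a point. The momenta of both subprocesses lie in $\mathcal U$. By the induction hypothesis, these terms sum to $-\theta(-P_I)A_{\rm in}A_{\rm out}/D_I$. This is the same jump as in (24).

The difference between the two sides of (11) therefore continues analytically through a generic point of every wall. It vanishes when all $a_j>0$. The domain is convex, so any two chambers are joined by a path that crosses walls one at a time. Hence the difference vanishes throughout $\mathcal U$ for $b<1$. Away from the walls both sides are continuous in $b$, which gives the case $b=1$. This completes the derivation of (11).

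The result shows how far the free quark picture of [3] extends. When all $P_I>0$, the exact amplitude is still a single chain of one-particle propagators. In the other chambers, chains are joined by the exchange of open strings, with propagator $-\theta(-P_I)/D_I$.

Several questions remain. Cyclic symmetry of (3) implies identities among the integrals (9), which we have checked directly only to the order shown in (15). The resonant amplitudes of [3] with several particles of each chirality are residues of (3), but we have not extracted them from the tree sum. We have also not taken the long string limit of (12), which would allow a comparison with the numerical results of [13]. Closed string insertions at generic momenta and higher topologies are not covered by (11).

**References**

[1] P. Di Francesco and D. Kutasov, Nucl. Phys. B375 (1992) 119.

[2] S. Collier, L. Eberhardt and V. Rodriguez, arXiv:2604.06301.

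[3] M. Bershadsky and D. Kutasov, Phys. Lett. B274 (1992) 331.

[4] M. Bershadsky and D. Kutasov, hep-th/9204049.

[5] Y. Tanii and S. Yamaguchi, hep-th/9203002.

[6] V. Fateev, A. Zamolodchikov and Al. Zamolodchikov, hep-th/0001012; J. Teschner, hep-th/0009138.

[7] B. Ponsot and J. Teschner, hep-th/0110244.

[8] M. Ang, G. Remy, X. Sun and T. Zhu, arXiv:2305.18266.

[9] V. Kazakov and I. Kostov, hep-th/9205059.

[10] I. Kostov, B. Ponsot and D. Serban, hep-th/0307189.

[11] I. Kostov, hep-th/0312301.

[12] K. Hosomichi, arXiv:0804.4721.

[13] B. Balthazar, V. Rodriguez and X. Yin, arXiv:1810.07233.

[14] T. Mertens and G. Turiaci, arXiv:2006.07072; for the Schwarzian chains see T. Mertens, G. Turiaci and H. Verlinde, arXiv:1705.08408.

[15] J. Stokman, Adv. Math. 190 (2005) 119; the integral is also due to S. Ruijsenaars.

[16] C. Guillarmou, R. Rhodes and B. Wu, arXiv:2408.13133 and arXiv:2610.03539.

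[17] X. Sun and P. Yu, arXiv:2309.05177.

[18] M. Ang, N. Holden and X. Sun, arXiv:2104.09477; M. Ang, X. Sun and P. Yu, arXiv:2211.04580.

[19] M. Ang and E. Gwynne, arXiv:1903.09120; M. Ang, G. Remy and X. Sun, arXiv:2104.09478.

[20] R. Rhodes and V. Vargas, arXiv:1710.02096.

[21] G. Remy and T. Zhu, arXiv:1804.02942.

[22] B. Balthazar, V. Rodriguez and X. Yin, arXiv:1705.07151.
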